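\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\KK{\mathbb K}
\newcommand\BB{\mathbb B}
\newcommand\PP{\mathbb P}
\newcommand\II{\mathscr I}
\newcommand\FF{\mathscr F}
\newcommand\XX{\mathbf X}
\newcommand\VV{\mathbf V}
\newcommand\esym{\mathbf E}
\newcommand\Om{\Omega}
\newcommand\OR{\Omega;\R^2}
\newcommand\mn{\R^{2\times2}}
\newcommand\e{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\per{{\rm per}}
\newcommand\wk{\rightharpoonup}
\newcommand\wkg{\stackrel{\Gamma(L^2)}{\rightharpoonup}}
\newcommand\step[1]{\medskip\noindent{\sf #1}}
\DeclareMathOperator{\dv}{div}
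\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\title[2D aether: a short proof]{A short proof of the homogenization theorem for the two-dimensional labile aether}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briane and Francfort computed the weak $L^2$ $\Gamma$-limit of the elastic energy of certain planar two-phase mixtures, among them the Guti\'errez laminate, which loses strict strong ellipticity in the limit. We give a short, self-contained proof of their result. The lower bound comes from one auxiliary cell problem and the expansion of a square. The domain of the limit, boundary conditions included, is read off from the kernel of a constant tensor, which one determinant identity provides for all geometries at once. Neither two-scale convergence nor any earlier homogenization theorem is used. The argument identifies the whole $\Gamma$-limit for every admissible microstructure and every bounded Lipschitz domain.
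\end{abstract}

\maketitle

\section{Introduction}

This note revisits the main result of Briane and Francfort \cite{BF19}, which consists of Theorems 3.3 and 3.4 of that paper. We first recall the problem.

Let $\Om\subset\R^2$ be bounded and open, and let $\LL$ be a Hooke's law with period cell $Y:=[0,1)^2$. If $\LL$ is positive on rank-one matrices but not on all symmetric matrices, the energy
\[
\int_\Om\LL(x/\e)\nabla v\cdot\nabla v\,dx,\qquad v\in H^1_0(\OR),
\]
may fail to control $\nabla v$. Geymonat, M\"uller and Triantafyllidis \cite{GMT} gave conditions under which it nevertheless $\Gamma$-converges, for the weak $H^1_0$ topology, to the energy of the tensor $\LL^0$ defined by
\begin{equation}\label{L0}
\LL^0M\cdot M:=\min\left\{\int_Y\LL(y)(M+\nabla w)\cdot(M+\nabla w)\,dy:\ w\in H^1_\per(Y;\R^2)\right\}.
\end{equation}
Guti\'errez \cite{G} found two isotropic materials whose layering in equal proportions gives $\LL^0_{2222}=0$. His example was brought into the framework of \cite{GMT} in \cite{BF15}, and other arrangements of the same materials were studied in \cite{FG,GR}.

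For his laminate, sequences of bounded energy need not be bounded in $H^1_0$. Briane and Francfort therefore added the term $\int_\Om|v|^2dx$ and worked in the weak $L^2$ topology. They identified the $\Gamma$-limit on $H^1_0$ for a large class of geometries, and on all of $L^2$ for inclusions and for straight layers.

Their proof first shows that two-scale limits do not depend on the fast variable. This requires test fields matched across the interface, traces, a harmonic potential and elliptic regularity. An orthogonality argument then gives the lower bound, while the upper bound is imported from \cite{GMT,BF15,FG}. Finally, the domain of the limit is found through a separate construction for each geometry and an analysis on $\partial\Om$. The Guti\'errez case calls for a second pass through the lower bound and for the lamination formula. D'Elia \cite{DE} adapted the two-scale scheme to degenerate conductivities, with the absence of oscillations as a hypothesis.

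Our proof rests on three observations. As in \cite{G,BF15,BF19}, we begin by adding a multiple of the determinant to the energy, which turns $\LL$ into a nonnegative tensor $\KK$.
\begin{enumerate}
\item Every periodic field of mean zero can be written $-\dv(\KK\nabla z)$ with $z$ periodic. Since the energy controls $\KK(x/\e)\nabla u^\e$, one integration by parts excludes oscillations of $u^\e$ at scale $\e$.
\item Once $u^\e$ is extended by zero, expanding a square on the whole plane gives a lower bound valid for every $L^2$ target. That bound already contains the regularity of the target and its boundary conditions.
\item It remains to find the kernel of the homogenized tensor of $\KK$. A single use of the determinant does so, whatever the geometry.
\end{enumerate}

The tools are classical. The test fields in (2) are the oscillating test functions of Murat and Tartar \cite{MT}. Representations as in (1) are familiar in degenerate homogenization; see Zhikov \cite{Zh}, and Kamotski and Smyshlyaev \cite{KS} for the solvability of degenerate cell problems for systems. The link between the domain of the limit and the definiteness of the homogenized matrix appears in \cite{DE} in the scalar case. That straight layers are essentially the only source of degeneracy is known from \cite{BF15,FG,GR}, under various geometric assumptions. What we add is the observation that (1) and (2) replace the whole two-scale analysis, together with the short computation (3).

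Section \ref{known} fixes the setting and proves the one known estimate that we need. Section \ref{elliptic} states and proves the two theorems.

\medskip\noindent We use the following notation.
\begin{itemize}
\item[-] $I_2$ is the identity, $R^\perp:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $A\cdot B:=\tr(A^TB)$, $(\nabla v)_{ij}:=\partial_jv_i$, and $\esym(v)$ is the symmetric part of $\nabla v$.
\item[-] For a $Y$-periodic $h$, we set $\bar h:=\int_Yh\,dy$ and $h_\e(x):=h(x/\e)$. The parameter $\e$ runs through a sequence tending to $0$.
\item[-] \emph{Functions on $\Om$ are extended by zero to $\R^2$.} Integrals with no domain are over $\R^2$, $\|\cdot\|$ is the norm of $L^2(\R^2)$, and $\langle\cdot,\cdot\rangle$ is the pairing of distributions and test functions on $\R^2$.
\item[-] For functionals on $L^2(\OR)$, we say that $\II^\e$ $\Gamma$-converges to $\II$ \emph{at $u$} if $\liminf\II^\e(u^\e)\ge\II(u)$ whenever $u^\e\wk u$ weakly in $L^2$, and $\II^\e(u^\e)\to\II(u)$ for one such sequence, called a recovery sequence. We write $\II^\e\wkg\II$ if this holds at every $u$.
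\end{itemize}

\section{Known results}\label{known}

The two phases are subsets $Z_1,Z_2$ of the torus $\R^2/\Z^2$, which we identify with $Y$. Their periodic lifts to $\R^2$ are $Z_1^\#,Z_2^\#$. We assume that
\begin{equation}\label{geom}
\begin{cases}
Z_1,Z_2\text{ are disjoint nonempty open Lipschitz sets, and }\overline{Z_1}\cup\overline{Z_2}=\R^2/\Z^2;\\
Z_2\text{ is connected};\\
\text{a component of }Z_2^\#\text{ contains two points }y^0,\ y^0+\kappa\text{ with }\kappa\in\Z^2\setminus\{0\}.
\end{cases}
\end{equation}
This covers the setting of \cite{BF19}, where the phases are $C^2$ and $Z_2^\#$ has an unbounded component $X$ with $X\cap Y=Z_2$. Indeed, $Z_2$ is then the projection of the connected set $X$, and each point of $X\setminus Y$ has a nontrivial integer translate in $X\cap Y$.

Let $\chi$ be the characteristic function of $Z_1^\#$ and $\theta:=\bar\chi\in(0,1)$. The mixture is a \emph{laminate with normal $n$}, $|n|=1$, if $\chi$ is a function of $y\cdot n$. Since $\chi$ is not constant, $n$ is then unique up to sign.

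In $Z_j$ the Hooke's law is $\LL(y)M:=\lambda_j\tr(M)I_2+\mu_j(M+M^T)$, where
\begin{equation}\label{lame}
0<-\lambda_2-\mu_2=\mu_1<\mu_2,\qquad\lambda_1+\mu_1>0.
\end{equation}

Besides basic Sobolev and Hilbert space theory, we use four textbook facts.
\begin{itemize}
\item[(a)] \emph{The determinant is a null Lagrangian.} We have $\int\det\nabla v\,dx=0$ for $v\in H^1(\R^2;\R^2)$, and $\int_Y\det(M+\nabla w)\,dy=\det M$ for $w\in H^1_\per(Y;\R^2)$.
\item[(b)] \emph{Averaging.} If $h\in L^1_\per(Y)$ and $\psi\in C_c(\R^2)$, then $\int h_\e\psi\,dx\to\bar h\int\psi\,dx$. In particular, $h_\e$ is bounded in $L^2_{\rm loc}$ if $h\in L^2_\per(Y)$.
\item[(c)] \emph{Korn's inequality} \cite[Chapter I, \S2]{OSY}. On a bounded Lipschitz domain, hence on $Z_2$ by a partition of unity, $\|v\|_{H^1}\le C(\|\esym(v)\|_{L^2}+\|v\|_{L^2})$. If $\esym(v)=0$, then $\nabla v$ is a locally constant multiple of $R^\perp$.
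\item[(d)] \emph{Compactness} \cite[Proposition 8.10, Corollary 8.12]{DM}. A sequence of functionals on $L^2(\OR)$ that are all bounded below by $\|\cdot\|^2$ has a $\Gamma$-convergent subsequence.
\end{itemize}

Define the symmetric map $\KK(y)$ on $\mn$ by $\KK(y)M\cdot M:=\LL(y)M\cdot M+4\mu_1\det M$. In the variables
\[
t:=M_{11}+M_{22},\quad r:=M_{21}-M_{12},\quad d:=M_{11}-M_{22},\quad s:=M_{12}+M_{21},
\]
we have $4\det M=t^2+r^2-d^2-s^2$, and $\LL M\cdot M=(\lambda_j+\mu_j)t^2+\mu_j(d^2+s^2)$ in $Z_j$. So \eqref{lame} gives
\begin{equation}\label{K}
\KK M\cdot M=
\begin{cases}
(\lambda_1+2\mu_1)\,t^2+\mu_1r^2&\text{in }Z_1,\\
(\mu_2-\mu_1)(d^2+s^2)+\mu_1r^2&\text{in }Z_2.
\end{cases}
\end{equation}
Thus $\KK\ge0$. Its kernel consists of the symmetric trace-free matrices in $Z_1$, and of the multiples of $I_2$ in $Z_2$. For $M=\nabla v$ we have $t^2+r^2=|\nabla v|^2+2\det\nabla v$ and $r^2+d^2+s^2=2|\esym(R^\perp v)|^2$. Hence
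\begin{equation}\label{Kbelow}
C\,\KK\nabla v\cdot\nabla v\ \ge\
\begin{cases}
|\nabla v|^2+2\det\nabla v&\text{in }Z_1^\#,\\
|\esym(R^\perp v)|^2&\text{in }Z_2^\#.
\end{cases}
\end{equation}

We shall use the following rigidity property twice. If $v(y)=My+w(y)$ with $w\in H^1(Z_2;\R^2)$, then
\begin{equation}\label{rigid}
\esym(R^\perp v)=0\text{ in }Z_2^\#\quad\Longrightarrow\quad
\nabla v=\alpha I_2\text{ in }Z_2^\#\ \text{ and }\ M\kappa=\alpha\kappa,\ \text{ for some }\alpha\in\R.
\end{equation}
Indeed, by (c) the periodic field $\nabla v$ is a locally constant multiple of $I_2$ on the connected set $Z_2$. It thus equals some $\alpha I_2$, and $M\kappa=v(y^0+\kappa)-v(y^0)=\alpha\kappa$.

The next estimate is due to \cite{BF15} and \cite[Theorem 2.1]{FG}. We prove it in full, using ideas from \cite{FG} and \cite[Lemma 4.1]{BF19}.

\begin{lemma}\label{coer}
Under \eqref{geom}, \eqref{lame}, there is a constant $C$ such that
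\[
\int_Y|\nabla w|^2dy\le C\int_Y\KK\nabla w\cdot\nabla w\,dy\qquad\text{for all }w\in H^1_\per(Y;\R^2).
\]
\end{lemma}

\begin{proof}
We first claim that $\int_{Z_2}|\nabla w|^2\le C\int_{Z_2}|\esym(R^\perp w)|^2$. Otherwise there are unit vectors $w_m$ of $H^1(Z_2;\R^2)$, of mean zero on $Z_2$, with $\esym(R^\perp w_m)\to0$ in $L^2(Z_2)$. By Rellich's theorem and (c), a subsequence converges in $H^1(Z_2;\R^2)$. Its limit is constant, by \eqref{rigid} with $M=0$, yet has mean zero and norm one. This proves the claim.

Next, (a) gives $-2\int_{Z_1}\det\nabla w=2\int_{Z_2}\det\nabla w\le\int_{Z_2}|\nabla w|^2$. Therefore
\[
\int_Y|\nabla w|^2dy\le\int_{Z_1}\big(|\nabla w|^2+2\det\nabla w\big)\,dy+2\int_{Z_2}|\nabla w|^2dy,
\]
and we conclude with the claim and \eqref{Kbelow}.
\end{proof}

The Lax--Milgram lemma thus applies in $H^1_\per(Y;\R^2)/\R^2$. It provides, for each $g\in L^2_\per(Y;\R^2)$ and each $M\in\mn$, unique $z,w_M\in H^1_\per(Y;\R^2)$ of mean zero with
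\begin{equation}\label{cell}
-\dv(\KK\nabla z)=g-\bar g,\qquad\dv\big(\KK(M+\nabla w_M)\big)=0\qquad\text{in }\mathscr D'(\R^2).
\end{equation}
Set $\PP(y)M:=M+\nabla w_M(y)$, which is linear in $M$. Testing the second equation with $w_{N}$, for $N\in\mn$, gives
\begin{equation}\label{K0}
\KK^0:=\int_Y\PP^T\KK\PP\,dy=\int_Y\KK\PP\,dy.
\end{equation}
The tensor $\KK^0$ is symmetric and nonnegative. By convexity, $w_M$ minimizes $\int_Y\KK(M+\nabla w)\cdot(M+\nabla w)\,dy$. In view of (a), the minimum in \eqref{L0} is then attained at $w_M$, and
\begin{equation}\label{K0L0}
\KK^0M\cdot M=\LL^0M\cdot M+4\mu_1\det M.
\end{equation}

\section{The elliptic results}\label{elliptic}

For $v\in H^1_0(\OR)$, let
\[
\II^\e(v):=\int_\Om\big\{\LL_\e\nabla v\cdot\nabla v+|v|^2\big\}\,dx,\qquad
\II^0(v):=\int_\Om\big\{\LL^0\nabla v\cdot\nabla v+|v|^2\big\}\,dx.
\]
Both functionals equal $\infty$ on the rest of $L^2(\OR)$. If $\Om$ is Lipschitz, with outer normal $\nu$, let
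\[
\XX:=\big\{v\in L^2(\OR):\ v_1\in H^1_0(\Om),\ \partial_1v_2\in L^2(\Om),\ v_2\,\nu_1=0\text{ on }\partial\Om\big\}.
\]
The functional $\II^{1/2}$ equals $\infty$ outside $\XX$. On $\XX$ it is given by the integral defining $\II^0$, with the product $\partial_1v_1\,\partial_2v_2$ replaced by $\partial_2v_1\,\partial_1v_2$, as in \cite[Remark 3.1]{BF19}. It is used only in the Guti\'errez case, where we shall see that no other term involves $\partial_2v_2$.

\begin{remark}\label{remX}
The condition $v_2\,\nu_1=0$ refers to the normal trace of the field $(v_2,0)$. It means that $\int_\Om(v_2\,\partial_1\psi+\psi\,\partial_1v_2)\,dx=0$ for all $\psi\in C_c^\infty(\R^2)$. Also, since $\Om$ is Lipschitz, $H^1_0(\Om)$ consists of the functions whose extension by zero is in $H^1(\R^2)$. So $v\in L^2(\OR)$ lies in $\XX$ exactly when its extension by zero has $\partial_1v_1,\ \partial_2v_1,\ \partial_1v_2\in L^2(\R^2)$.
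\end{remark}

\begin{theorem}[Targets in $H^1_0$]\label{thm1}
Assume \eqref{geom}, \eqref{lame}, and let $\Om$ be bounded and open. Then $\II^\e$ $\Gamma$-converges to $\II^0$ at every $u\in H^1_0(\OR)$, with $\LL^0$ given by the minimum \eqref{L0}. In particular, along a subsequence, $\II^\e\wkg\II$ with $\II=\II^0$ on $H^1_0(\OR)$.
\end{theorem}

\begin{theorem}[All targets]\label{thm2}
Assume \eqref{geom}, \eqref{lame}, and let $\Om$ be a bounded Lipschitz domain.
\begin{itemize}
\item[(i)] If the mixture is not a laminate, or if $\theta\ne1/2$, then $\II^\e\wkg\II^0$.
\item[(ii)] If the mixture is a laminate with normal $e_1$ and $\theta=1/2$ (the Guti\'errez case), then $\LL^0_{2222}=0$ and $\II^\e\wkg\II^{1/2}$. The same holds for any other normal $n$, with components taken in the frame $(n,R^\perp n)$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorem 3.3]{BF19}. Theorem \ref{thm2} contains \cite[Theorem 3.4]{BF19}, which treats two geometries: inclusions $\overline{Z_1}\subset(0,1)^2$, which are not laminates, and layers $Z_1=(0,\theta)\times[0,1)$ or $[0,1)\times(0,\theta)$ with $\Om$ of class $C^1$.
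\end{remark}

Both proofs go through the same functional. Let $\BB:=(\KK^0)^{1/2}$ and
\[
\VV:=\big\{u\in L^2(\OR):\ \BB\nabla u\in L^2(\R^2;\mn)\big\},\qquad
\FF(u):=\|\BB\nabla u\|^2+\|u\|^2,
\]
with $\FF=\infty$ outside $\VV$. Here $\nabla u$ is the distributional gradient \emph{on $\R^2$} of the extension by zero. We give $\VV$ the norm $\FF^{1/2}$. By (a) and \eqref{K0L0},
\begin{equation}\label{onH10}
\II^\e(v)=\int\KK_\e\nabla v\cdot\nabla v\,dx+\|v\|^2\quad\text{and}\quad\II^0(v)=\FF(v)\qquad\text{for }v\in H^1_0(\OR).
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}\label{proof1}
We prove the following two statements.
\begin{itemize}
\item[(A)] If $u^\e\wk u$ in $L^2(\OR)$, then $\liminf\II^\e(u^\e)\ge\FF(u)$.
\item[(B)] If $u$ lies in the closure of $C_c^\infty(\OR)$ in $\VV$, there is a sequence $u^\e\to u$, strongly in $L^2(\OR)$, with $\II^\e(u^\e)\to\FF(u)$.
\end{itemize}
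That closure contains $H^1_0(\OR)$, so the theorem follows from (A), (B), \eqref{onH10} and (d).

To prove (A), we may pass to a subsequence and assume that $\II^\e(u^\e)$ is bounded. Then $u^\e\in H^1(\R^2;\R^2)$. Moreover $\KK_\e\nabla u^\e$ is bounded in $L^2$, because $\KK$ is bounded, symmetric and nonnegative, so that $|\KK M|^2\le C\,\KK M\cdot M$.

\step{Step 1 -- Absence of oscillations.}
Let $g\in L^2_\per(Y;\R^2)$, $\psi\in C_c^\infty(\R^2)$, and take $z$ from \eqref{cell}. After rescaling, $g_\e-\bar g=-\e\dv\big(\KK_\e(\nabla z)_\e\big)$. Testing with $\psi u^\e$ gives
\[
\int\psi\,(g_\e-\bar g)\cdot u^\e\,dx=\e\int(\nabla z)_\e\cdot\big(\psi\,\KK_\e\nabla u^\e+\KK_\e(u^\e\otimes\nabla\psi)\big)\,dx=O(\e).
\]
Choosing $g=h\,e_i$ for $i=1,2$, we obtain
\begin{equation}\label{noosc}
h_\e\,u^\e\to\bar h\,u\quad\text{in }\mathscr D'(\R^2;\R^2),\qquad\text{for every }h\in L^2_\per(Y).
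\end{equation}

\step{Step 2 -- The lower bound.}
For $\Phi\in C_c^\infty(\R^2;\mn)$, set $\Phi^\e:=\PP_\e\Phi$. By (b) and \eqref{K0},
\begin{equation}\label{square}
\int\KK_\e\Phi^\e\cdot\Phi^\e\,dx\to\|\BB\Phi\|^2.
\end{equation}
We also have
\begin{equation}\label{cross}
\int\KK_\e\Phi^\e\cdot\nabla u^\e\,dx\to\langle\nabla u,\KK^0\Phi\rangle=\langle\BB\nabla u,\BB\Phi\rangle.
\end{equation}
By linearity it suffices to check this for $\Phi=\psi M$, with $\psi$ scalar and $M$ constant. The periodic field $\sigma:=\KK\PP M$ is square integrable, divergence free and of mean $\KK^0M$, by \eqref{cell} and \eqref{K0}. Applying \eqref{noosc} to its entries, we get
\[
\int\psi\,\sigma_\e\cdot\nabla u^\e\,dx=-\int\sigma_\e\cdot(u^\e\otimes\nabla\psi)\,dx\to-\int\KK^0M\cdot(u\otimes\nabla\psi)\,dx,
\]
which is \eqref{cross}.

Now expand $\int\KK_\e(\nabla u^\e-\Phi^\e)\cdot(\nabla u^\e-\Phi^\e)\,dx\ge0$. With \eqref{square} and \eqref{cross}, this gives
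\[
S:=\liminf_{\e\to0}\int\KK_\e\nabla u^\e\cdot\nabla u^\e\,dx\ \ge\ 2\langle\BB\nabla u,\BB\Phi\rangle-\|\BB\Phi\|^2.
\]
Optimizing over the multiples of $\Phi$, we find $|\langle\BB\nabla u,\BB\Phi\rangle|\le\sqrt S\,\|\BB\Phi\|$. The distribution $\BB\nabla u$ takes its values in the range of $\BB$, and $\BB\Phi$ is an arbitrary test function with values in that range. By the Riesz theorem, $\BB\nabla u\in L^2$ and $\|\BB\nabla u\|^2\le S$. Since $\|u\|\le\liminf\|u^\e\|$, this proves (A).

\step{Step 3 -- The upper bound.}
For $\ph\in C_c^\infty(\OR)$, take the usual corrected function
\[
\ph^\e(x):=\ph(x)+\e\sum_{i,j}\partial_j\ph_i(x)\,w_{e_i\otimes e_j}(x/\e),
\]
which lies in $H^1_0(\OR)$. In $L^2$ we have $\ph^\e=\ph+O(\e)$ and $\nabla\ph^\e=\PP_\e\nabla\ph+O(\e)$. So \eqref{square} with $\Phi=\nabla\ph$ gives $\II^\e(\ph^\e)\to\FF(\ph)$.

If $\ph_m\in C_c^\infty(\OR)$ and $\ph_m\to u$ in $\VV$, then $u^\e:=\ph^\e_{m(\e)}$ satisfies (B) when $m(\e)\to\infty$ slowly enough.\qed

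\subsection{Proof of Theorem \ref{thm2}}
We show that the $\Gamma$-limit is $\FF$, and then make $\FF$ explicit.

\step{Step 1 -- Density.}
We check that $C_c^\infty(\OR)$ is dense in $\VV$, by the standard argument that \cite[Remark 3.2]{BF19} applies to $\XX$. If $u\in\VV$ and $\zeta\in C_c^\infty(\R^2)$, then $\zeta u\in\VV$, because
\[
\BB\nabla(\zeta u)=\zeta\,\BB\nabla u+\BB(u\otimes\nabla\zeta).
\]
By a partition of unity, we may thus assume that $u$ is compactly supported either in $\Om$ or in an open rectangle where $\Om$ is the epigraph of a Lipschitz function. In the second case, any small translation in the direction of the epigraph moves the support into $\Om$. We then mollify. Translations and mollifications commute with the constant-coefficient operator $\BB\nabla$ on $\R^2$, so these approximations converge to $u$ in $\VV$.

By (A) and (B), it follows that $\II^\e\wkg\FF$.

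\step{Step 2 -- The kernel of $\KK^0$.}
We claim that
\begin{equation}\label{kernel}
\Ker\BB=\Ker\KK^0=
\begin{cases}
\R\,(I_2-2\theta\,n\otimes n)&\text{for a laminate with normal }n,\\
\{0\}&\text{otherwise.}
\end{cases}
\end{equation}
Let $\KK^0M=0$ and $v(y):=My+w_M(y)$. By \eqref{K0}, $\nabla v\in\Ker\KK$ a.e. So $\nabla v$ is symmetric and trace-free in $Z_1$. By \eqref{Kbelow} and \eqref{rigid}, $\nabla v=\alpha I_2$ in $Z_2$ and $M\kappa=\alpha\kappa$. Take a unit vector $n\perp\kappa$ and consider the periodic gradient field
\[
N:=\nabla v-\alpha\,(I_2-2\,n\otimes n).
\]
Its mean satisfies $\bar N\kappa=0$, so $\det\bar N=0$. In $Z_2$ we have $N=2\alpha\,n\otimes n$, so $\det N=0$. In $Z_1$ the matrix $N$ is symmetric and trace-free, so $\det N=-\frac12|N|^2$. Hence, by (a),
\[
0=\det\bar N=\int_Y\det N\,dy=-\frac12\int_{Z_1}|N|^2dy.
\]
Thus $N=0$ in $Z_1$, which means that
\[
\nabla v=\alpha\,(I_2-2\chi\,n\otimes n)\quad\text{a.e.},\qquad M=\alpha\,(I_2-2\theta\,n\otimes n).
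\]
If $M\ne0$, then $\alpha\ne0$ and $\chi\,n\otimes n$ is a gradient. Its curl vanishes, that is, $\kappa\cdot\nabla\chi=0$. The mixture is therefore a laminate with normal $n$.

Conversely, for a laminate with normal $n$, the periodic field $I_2-2\chi\,n\otimes n$ is curl free. It is thus the sum of its mean $I_2-2\theta\,n\otimes n$ and the gradient of a periodic function. Its $\KK$-energy vanishes by \eqref{K}, so its mean lies in $\Ker\KK^0$. This proves \eqref{kernel}.

\step{Step 3 -- Case (i).}
Since $\det(I_2-2\theta\,n\otimes n)=1-2\theta$, the kernel of $\BB$ contains no matrix of rank one. By compactness, $|\BB(a\otimes\xi)|\ge c|a||\xi|$ for all $a,\xi\in\R^2$, with $c>0$. For $\ph\in C_c^\infty(\OR)$, apply this to the real and imaginary parts of the Fourier transform $\hat\ph(\xi)$. Plancherel's theorem gives $\|\BB\nabla\ph\|\ge c\|\nabla\ph\|$. By Step 1, $\VV=H^1_0(\OR)$, and $\FF=\II^0$ by \eqref{onH10}.

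\step{Step 4 -- Case (ii).}
Use components in the frame $(n,R^\perp n)$, which leaves \eqref{K0L0} unchanged. By \eqref{kernel}, $\Ker\BB=\R\,e_2\otimes e_2$. So $\BB M$ is an injective linear function of $(M_{11},M_{12},M_{21})$, and Remark \ref{remX} gives $\VV=\XX$. Moreover, \eqref{K0L0} reads
\[
\LL^0M\cdot M=|\BB M|^2-4\mu_1M_{11}M_{22}+4\mu_1M_{12}M_{21}.
\]
Only the middle term involves $M_{22}$; in particular $\LL^0_{2222}=0$. Replacing $M_{11}M_{22}$ by $M_{12}M_{21}$ leaves exactly $|\BB M|^2$. Hence $\FF=\II^{1/2}$.\qed

\subsection{A corollary of Theorem \ref{thm2}}
The application to elasto-dynamics in \cite[Section 4]{BF19}, which we do not repeat, uses a variant with an oscillating mass density. That variant also follows from \eqref{noosc}.

\begin{corollary}
Let $f\in L^2(\OR)$ and $a,b\in L^\infty_\per(Y)$, with $a$ bounded below by a positive constant. Theorem \ref{thm2} remains true if $|v|^2$ is replaced by $a_\e|v|^2-b_\e f\cdot v$ in $\II^\e$, and by $\bar a|v|^2-\bar b f\cdot v$ in $\II^0$ and $\II^{1/2}$.
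\end{corollary}

\begin{proof}
The recovery sequences of (B) converge strongly in $L^2$, so the new terms pass to the limit along them. If $u^\e\wk u$ and the new energies are bounded above, then $\II^\e(u^\e)$ is bounded. By \eqref{noosc}, $a_\e u^\e\wk\bar au$ and $b_\e u^\e\wk\bar bu$ in $L^2$. The lower bound then follows from
\[
a_\e|u^\e|^2\ge2a_\e u^\e\cdot u-a_\e|u|^2
\]
and from the estimate $\|\BB\nabla u\|^2\le S$ of Subsection \ref{proof1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF15} M. Briane and G. A. Francfort, \emph{Loss of ellipticity through homogenization in linear elasticity}, Math. Models Methods Appl. Sci. \textbf{25} (2015), 905--928.

\bibitem{BF19} M. Briane and G. A. Francfort, \emph{A two-dimensional labile aether through homogenization}, Comm. Math. Phys. \textbf{367} (2019), 599--628. Numbering follows arXiv:1802.00834.

\bibitem{DM} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, Boston, 1993.

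\bibitem{DE} L. D'Elia, \emph{$\Gamma$-convergence of quadratic functionals with non uniformly elliptic conductivity matrices}, arXiv:2106.06728.

\bibitem{FG} G. A. Francfort and A. Gloria, \emph{Isotropy prohibits the loss of strong ellipticity through homogenization in linear elasticity}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 1139--1144.

\bibitem{GMT} G. Geymonat, S. M\"uller and N. Triantafyllidis, \emph{Homogenization of nonlinearly elastic materials, microscopic bifurcation and macroscopic loss of rank-one convexity}, Arch. Rational Mech. Anal. \textbf{122} (1993), 231--290.

\bibitem{GR} A. Gloria and M. Ruf, \emph{Loss of strong ellipticity through homogenization in 2D linear elasticity: a phase diagram}, arXiv:1805.05150.

\bibitem{G} S. Guti\'errez, \emph{Laminations in linearized elasticity: the isotropic non-very strongly elliptic case}, J. Elasticity \textbf{53} (1998/99), 215--256.

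\bibitem{KS} I. V. Kamotski and V. P. Smyshlyaev, \emph{Two-scale homogenization for a general class of high contrast PDE systems with periodic coefficients}, arXiv:1309.4579.

\bibitem{MT} F. Murat and L. Tartar, \emph{$H$-convergence}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, Boston, 1997, 21--43.

\bibitem{OSY} O. A. Oleinik, A. S. Shamaev and G. A. Yosifian, \emph{Mathematical Problems in Elasticity and Homogenization}, North-Holland, Amsterdam, 1992.

\bibitem{Zh} V. V. Zhikov, \emph{On an extension of the method of two-scale convergence and its applications}, Sb. Math. \textbf{191} (2000), 973--1014.

\end{thebibliography}

\end{document}
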